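\documentclass[aip,cha,amsmath,amssymb,preprint]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\osc}{\operatorname{osc}}
\begin{document}

\title{Finite-time Lyapunov statistics of a trained reservoir computer follow from its one-step accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reservoir computers trained on the logistic map have been observed to reproduce its finite-time Lyapunov exponent (FTLE) distributions, except for short windows. We prove that one-step accuracy forces such agreement. Consider contracting tanh reservoirs of any dimension, with weight norms at most $\delta^{-o(1)}$, whose free-running output obeys the logistic recursion up to an error $\delta\to0$. No accuracy of the Jacobian is assumed. At almost every chaotic parameter, at the interior crisis and at the Ulam point, the FTLE histogram measured through the readout converges to that of the logistic map. This holds for every fixed window length and for runs as long as $\delta^{-1+\eta}$, for any $\eta>0$. The exponent $-1$ is optimal. The FTLE measured in the reservoir space differs by an explicit boundary term that does not depend on the trained readout. We also prove, under a condition on a single matrix, that at the interior crisis the reservoir's bands can leak only after colliding with an unstable period-3 orbit.
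\end{abstract}

\maketitle

\begin{quotation}
A reservoir computer is trained to predict values, whereas Lyapunov exponents concern derivatives. A chaotic forecast also fails within a few Lyapunov times, whereas a histogram needs a long run. It is therefore not evident why a trained reservoir should have the right finite-time Lyapunov statistics. We show that analyticity of the neurons supplies the missing link, and we find how long a run can be trusted. The analysis also separates the part of a measured histogram that belongs to the learned dynamics from the part contributed by the untrained weights.
\end{quotation}

\paragraph{\textbf{Introduction:}}
The distribution of finite-time Lyapunov exponents (FTLEs) distinguishes chaotic states that a single asymptotic exponent cannot tell apart. For the logistic map, Prasad and Ramaswamy \cite{PR} found a Gaussian shape in typical chaos, a cusp at the Ulam point, and further characteristic shapes at crises and in intermittency. Anteneodo \cite{An} analyzed the spikes at the Ulam point exactly.

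In numerical studies, reservoir computing (RC) recovers Lyapunov spectra \cite{Pa}, their finite-time fluctuations \cite{MM}, and critical transitions \cite{Ko,Oi}. Sisodia and Jalan \cite{SJ} found that a reservoir trained on the logistic map displays the FTLE shapes listed above (see also the review \cite{Rev}). They took this as indirect evidence that its interior crisis is a collision with an unstable periodic orbit. They also reported that the spikes for windows of length 2 and 3 are not reproduced. Existing theory mainly treats embeddings and conjugacies \cite{HHD,GHO,HK} or the asymptotic exponents of a reconstruction \cite{BD}. In particular, Ref.~\onlinecite{HHD} uses $C^1$ approximation of a structurally stable system, and the chaotic logistic map is not structurally stable. The closest published theorem we know is that of Dobbs and Korepanov \cite{DK}. They showed that when a Misiurewicz parameter of the quadratic family is shifted by $\delta$, time averages change only after a time of order $1/\delta$. Their perturbed system is again a quadratic map. A reservoir has many dimensions and a memory, and its derivatives are not controlled by training.

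In this work, we prove FTLE agreement for reservoirs up to essentially that time scale, from accuracy of the output values alone (Theorem~\ref{t1}). We then establish the crisis mechanism directly (Theorem~\ref{t2}). Finally, we exhibit a cause of the short-window mismatch and show that the time scale is optimal (Theorem~\ref{t3}). The proof of Theorem~\ref{t1} adapts two known devices, the bound periods of Benedicks and Carleson \cite{BC} and the growth lemmas for standard pairs \cite{CD}. All results are analytical.

\paragraph{\textbf{RC model and FTLE definitions:}}
Let $f(x)=\mu x(1-x)$, $c=1/2$ and $c_j=f^j(c)$. We call $\mu\in(3,4]$ \emph{admissible} if
\begin{equation}\label{adm}
\liminf_{n\to\infty}\frac1n\ln|Df^n(c_1)|>0,\qquad \lim_{n\to\infty}\frac1n\ln|c_n-c|=0 .
\end{equation}
Almost every $\mu$ without an attracting cycle is admissible \cite{AM}. This includes a set of positive measure in the intermittent regime just below $1+\sqrt8$ \cite{HY}. The Ulam point $\mu=4$ and the interior crisis $\mu_c\approx3.8568$ are admissible, because there the critical orbit lands on a repelling cycle.

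For admissible $\mu$, the map has a unique absolutely continuous invariant probability $\nu$, which is ergodic \cite{NvS}. Let $(y_j)_{j\in\mathbb Z}$ be the stationary orbit with marginal $\nu$. The FTLE distribution $P(\lambda,N)$ is the law of $N^{-1}\ln|Df^N(y_0)|$. It has no atoms, since $Df^N$ is a nonconstant polynomial.

We use the architecture of Ref.~\onlinecite{SJ},
\begin{equation}\label{rc}
r_{n+1}=G(r_n,x_n)=(1-\alpha)r_n+\alpha\tanh(Ar_n+W_{in}x_n+w),\qquad r_n\in\mathbb R^m .
\end{equation}
The bias $w$ contains the parameter channel, whose setting need not equal $\mu$. Norms are Euclidean. We fix $0<\alpha\le1$ and $\rho<1$, and require $\|A\|\le\rho$. For an undirected network $\|A\|$ is the spectral radius, which is $0.9$ in Ref.~\onlinecite{SJ}.

Runs are labeled by a point $t$ of a fixed interval $J\subset[0,1]$. A run starts from $x_0=t$ and $r_0=r^*+tv$, with given vectors $r^*$ and $v$. During a warm-up $1\le n\le n_w$ the input is $x_n=f(x_{n-1})$. Afterwards the loop is closed, $x_n=W_{out}r_n$, and we observe $T\ge n_w$ steps.

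A prime on $r_n$ or $x_n$ denotes $\partial/\partial t$. Thus $r_n'$ is the infinitesimal separation followed in the two-trajectory method. It can be measured through the readout or, as in Ref.~\onlinecite{SJ}, in the reservoir space:
\begin{equation}
\lambda_N^{\rm out}(n)=\frac1N\ln\frac{|W_{out}r'_{n+N}|}{|W_{out}r'_n|},\qquad
\lambda_N^{\rm res}(n)=\frac1N\ln\frac{\|r'_{n+N}\|}{\|r'_n\|}.
\end{equation}

We consider any sequence of reservoirs with error $\delta\to0$, and put $\ell=\ln(1/\delta)$ and $L=\lfloor\ell/100\rfloor$. There are two hypotheses.
\begin{itemize}
\item[(H1)] For all $t\in J$ and $n\le3T$, we have $x_n\in[0,1]$ and $|x_{n+1}-f(x_n)|\le\delta$.
\item[(H2)] The number $M=1+\|W_{in}\|+\|W_{out}\|+\|w\|+\|r^*\|+\|v\|$ satisfies $\ln M=o(\ell)$.
\end{itemize}
Hypothesis (H1) says that the return plot of the output lies within $\delta$ of the parabola. The dimension $m$ is unrestricted, and the memory need not be weak. Sequences satisfying both hypotheses are constructed before Theorem~\ref{t3}.

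One more quantity enters the result. Let $\bar r_j$ be the unique bounded solution of $\bar r_{j+1}=G(\bar r_j,y_j)$. Let $\mathsf A_j$ and $\mathsf B_j$ be the derivatives of $G$ in $r$ and $x$ at $(\bar r_j,y_j)$, and set
\begin{equation}\label{V}
V_j=\sum_{i\ge1}\frac{\mathsf A_{j-1}\cdots\mathsf A_{j-i+1}\mathsf B_{j-i}}{Df^i(y_{j-i})},\qquad \psi_j=\ln\|V_j\| .
\end{equation}
The series converges almost surely, because $G$ contracts in $r$ and the Lyapunov exponent of $\nu$ is positive. The stationary sequence $\psi_j$ does not involve $W_{out}$.

\begin{theorem}\label{t1}
Let $\mu$ be admissible and $0<\eta<1/100$. Assume (H1), (H2), $T/\ell\to\infty$ and $T\le\delta^{-1+4\eta}$. Choose $t\in J$ and $n\in\{n_w+1,\dots,n_w+T\}$ uniformly and independently. There are $a_0=a_0(\mu,\alpha,\rho,\eta)>0$ and a coupling of $(t,n)$ with $(y_j)$ such that, with probability $1-O(\delta^{a_0}+\ell/T)$, for all $1\le N\le L$,
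\begin{align}
N\lambda^{\rm out}_N(n)&=\ln|Df^N(y_0)|+O(\delta^{1/2}),\label{out}\\
N\lambda^{\rm res}_N(n)&=\ln|Df^N(y_0)|+\psi_N-\psi_0+O(\delta^{a_0}).\label{res}
\end{align}
Moreover, for each fixed $N$, the empirical distribution function of the $T$ values $\lambda_N^{\rm out}(n)$ along a single run converges uniformly to that of $P(\lambda,N)$, in probability over $t$.
\end{theorem}

Below, $C$ denotes constants independent of $\delta$ and $m$, and $\delta$ is taken sufficiently small. All $o(1)$ terms are uniform in points and times.

\paragraph{\textbf{Mechanism of the interior crisis in RC:}}
Theorem~\ref{t1} gives the FTLE distribution at $\mu_c$. The mechanism of the transition can be established independently of it.

For $\mu$ near $\mu_c$, put $g=f^3$, and let $\xi\approx0.555$ be the point of the unstable 3-cycle next to the central band \cite{GOY}. On $[1-\xi,\xi]$, the map $g$ is symmetric about its only critical point $c$, which is a minimum. It sends both endpoints to $\xi$, and has a second repelling fixed point $\xi_1$ in the interior. The gap
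\[
\Delta=g(c)-(1-\xi)
\]
changes from positive to negative at $\mu_c$.

Let $F(r)=G(r,W_{out}r)$ be the closed-loop map. In this section $J$ is a fixed closed subinterval of $(1-\xi,\xi)$ with $c$ and $\xi_1$ in its interior. The runs are the $F$-orbits of any continuous curve $r_0(t)$ with $W_{out}r_0(t)=t$, and $X_j=x_{3j}$. Let $\hat r$ be the periodic response of Eq.~\eqref{rc} to the input $\xi,f(\xi),f^2(\xi),\dots$, at the phase of $\xi$. It is obtained by iterating a contraction. Put $\Lambda=DF^3(\hat r)$.

\begin{theorem}\label{t2}
There are constants $K,\zeta>0$ such that the following holds for $\mu$ near $\mu_c$, if (H1) holds for all $n$.

(i) If $\Delta\ge(2K+21)\delta$, every run has $X_j\in[1-\xi+2K\delta,\xi-2K\delta]$ for all $j$.

(ii) If $\Delta<-(K+21)\delta$, some run reaches $X_j>\xi+\zeta$.

(iii) Whatever $\Delta$ is, if some run has $X_j\notin[1-\xi-K\delta,\xi+K\delta]$, then some run has $|X_j-\xi|\le K\delta$ for all large $j$.

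(iv) In case (iii), assume also (H2) and $\sup_{|z|=1}\|(z-\Lambda)^{-1}\|\le\delta^{-o(1)}$. Then the latter run converges in $\mathbb R^m$ to an unstable hyperbolic period-3 orbit of $F$.
\end{theorem}

\begin{proof}
Since $|f'|\le4$, we have $|X_{j+1}-g(X_j)|\le21\delta$. Choose $\zeta$ and $\theta>1$ such that $|g'|\ge\theta$ within $\zeta$ of $\xi$ and $\xi_1$. Choose $K$ with $K(\theta-1)>21$.

On the interval in (i), $g(c)\le g\le\xi-2\theta K\delta$. The sequence $X_j$ therefore cannot leave it. A first exit below $1-\xi-K\delta$ lands within $\zeta$ of $1-\xi$, so by symmetry the next value exceeds $\xi+K\delta$. From then on, $X_j-\xi$ grows by a factor of at least $\theta-21/K>1$ until it exceeds $\zeta$. Applied to $t=c$, this proves (ii).

Let $\Sigma=[\xi-K\delta,\xi+K\delta]$. Suppose $X_j$ maps a closed interval $I_j\subset J$ onto $\Sigma$, endpoints to endpoints. Then $X_{j+1}(I_j)\supset\Sigma$, so there is $I_{j+1}\subset I_j$ with the same property. Runs labeled by $\bigcap I_j$ stay in $\Sigma$. The same construction at $\xi_1$, begun at $j=0$, gives a run that always stays near $\xi_1$. In case (iii), some run has $X_j>\xi+K\delta$. Hence $X_j(J)\supset\Sigma$ by continuity, and the construction at $\xi$ can begin. This proves (iii).

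For a run staying in $\Sigma$, the contraction of $G$ gives $\|r_{3j}-\hat r\|\le CM\delta$ for large $j$. The first two derivatives of $F^3$ are bounded by $CM^C$. Hence $\|F^3(\hat r)-\hat r\|\le\delta^{1-o(1)}$, and $\|DF^3-\Lambda\|\le\delta^{1/3}$ on the ball of radius $\delta^{1/2}$ about $\hat r$. The map $r\mapsto r+(1-\Lambda)^{-1}(F^3(r)-r)$ is therefore a contraction of this ball. Its fixed point $r^\dagger$ is fixed by $F^3$, and is hyperbolic by the resolvent bound.

For large $j$, the bounded sequence $z_j=r_{3j}-r^\dagger$ satisfies $\|z_{j+1}-\Lambda z_j\|\le\delta^{1/3}\|z_j\|$. By Parseval's identity and the resolvent bound, every finitely supported sequence obeys
\[
\sum_j\|\tilde z_j\|^2\le\delta^{-o(1)}\sum_j\|\tilde z_{j+1}-\Lambda\tilde z_j\|^2 .
\]
Apply this to truncations of $(z_j)$. The interior terms on the right are absorbed on the left, and the two boundary terms are bounded. Thus $\sum\|z_j\|^2<\infty$ and $r_{3j}\to r^\dagger$. The outputs along the orbit of $r^\dagger$ are near the 3-cycle, so its period is three.

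Suppose $r^\dagger$ were attracting. Then $X_j\to W_{out}r^\dagger$ uniformly near $\bigcap I_j$. But the values of $X_j$ at the two endpoints of $I_j$ differ by $2K\delta$ for every $j$. Hence $r^\dagger$ is unstable.
\end{proof}

The bands thus cannot widen unless they meet the stable manifold of an unstable period-3 orbit of the reservoir. Locating that orbit requires no search in $\mathbb R^m$.

\paragraph{\textbf{FTLE distributions in the chaotic and intermittent regimes:}}
We now prove Theorem~\ref{t1}. The runs are continued to complex $t$, where Cauchy's estimate converts accuracy of values into accuracy of derivatives. This is useful only while $t\mapsto x_n(t)$ is not too strongly folded. The main step, Lemma~\ref{l4}, shows that folds reopen quickly except with probability almost as small as $\delta$.

We use three known consequences of Eq.~\eqref{adm}. Here $|E|$ is Lebesgue measure, $\mathcal L$ is the Perron--Frobenius operator, and $0<\kappa\le1$ depends only on $\mu$.
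\begin{itemize}
\item[(F1)] $|f^{-n}(E)|\le C|E|^{1/2}$ and $\nu(E)\le C|E|^{1/2}$ for all $n$ and all measurable $E$ \cite{NvS,dMvS}.
\item[(F2)] Every interval on which $f^n$ is monotone has length at most $Ce^{-\kappa n}$ \cite{NS}.
\item[(F3)] The support of $\nu$ is a cycle of $Q$ intervals, one of which, $S$, is a neighborhood of $c$. For $\phi$ of bounded variation on $S$, $\mathcal L^{Qn}\phi$ is within $Ce^{-\kappa n}\|\phi\|_{BV}$ of $Q(\int\phi)\,\nu|_S$ in $L^1$ \cite{KN}. The points avoiding $S$ for $n$ steps have measure at most $Ce^{-\kappa n}$ \cite{dMvS}.
\end{itemize}
After decreasing $\kappa$, we have $|Df^n(c_1)|\ge e^{\kappa n}/C$ and, for all $\phi$ of bounded variation on $[0,1]$,
\begin{equation}\label{mix}
\Big\|\frac1Q\sum_{j=0}^{Q-1}\mathcal L^{n+j}\phi-\Big(\int\phi\Big)\nu\Big\|_1\le Ce^{-\kappa n}\|\phi\|_{BV}.
\end{equation}
To see this, split $\phi$ by the time $i$ of first entry into $S$, and discard $i>\epsilon n$ using (F3). The set with entry time $i$ consists of at most $(i+1)2^i$ intervals. On each, $|Df^i|$ is bounded below (Lemma~\ref{l2}) and has no interior minimum. The transported density therefore has norm at most $C4^i\|\phi\|_{BV}$, and (F3) gives Eq.~\eqref{mix} for small $\epsilon$.

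Choose a small $d_0>0$ with $q=1-\alpha+\alpha\rho/\cos^2(2d_0)<1$; we may assume $\rho>0$. Fix
\[
b=10^{-4}\min\{\eta,\kappa,\ln(1/q)\},\quad \beta=\frac{\kappa b}{100},\quad\gamma=\frac\beta{10},\quad k=1-\eta,\quad L_0=\lceil4\beta\ell/\kappa\rceil .
\]
Note that $|f'|\le5$ within distance $1/8$ of $[0,1]$ in $\mathbb C$, and that $5^{L_0+1}\le\delta^{-b/10}$.

For a complex disc $D(t,R)$ with real diameter in $J$, write $\osc(\phi,R)=\sup_{D(t,R)}\|\phi-\phi(t)\|$. The disc is \emph{tame} at time $n$ if $r_n$ and $x_n$ extend holomorphically to it, with $\osc(r_n,R)\le d_0$ and $\osc(x_n,R)\le\delta^{b/3}$. A \emph{pseudo-orbit} is a complex sequence with $|z_{j+1}-f(z_j)|\le\delta^{1-b}$.

\begin{lemma}\label{l1}
Let $D(t,R)$ be tame at time $n$, with $p\le C\ell$ and $n+p\le 3T$. Suppose that every pseudo-orbit starting in $x_n(D(t,R))$ satisfies $|z_j-x_{n+j}(t)|\le\delta^{b/3}$ for $j\le p$. Then a disc $D(t,R\delta^{o(1)})$ is tame at the times $n,\dots,n+p$, and on it $(x_{n+j}(z))_{j\le p}$ is a pseudo-orbit.
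\end{lemma}

\begin{proof}
Suppose $\osc(r_n,R)\le d_0$ and $\osc(x_n,R)\le\delta^a$ for some fixed $a>0$. By (H2), the arguments of $\tanh$ have imaginary parts at most $2d_0$. There $|\tanh'|\le\cos^{-2}(2d_0)$. So $r_{n+1}$ is holomorphic, and
\[
\osc(r_{n+1},R)\le qd_0+CM\delta^a\le d_0 .
\]
The residual $x_{n+1}-f(x_n)$ is then bounded by $CM$ on the disc, and by $\delta$ on its diameter. The two-constants theorem \cite{Ra}, applied to each half disc, bounds it on $D(t,\zeta R)$ by
\[
\delta^{\omega(\zeta)-o(1)},\qquad \omega(\zeta)=1-\tfrac4\pi\arctan\zeta,\qquad 0<\zeta<1 .
\]
On this smaller disc, the oscillation of $x_{n+1}$ is again at most a positive power of $\delta$.

Repeat this step a fixed number $H$ of times, with $\zeta=2^{-1/H}$. All $H$ residuals are then holomorphic and bounded by $CM$ on $D(t,R/2)$. Choose $\zeta_0$, independent of $H$, with $\omega(\zeta_0)>1-b$. On $D(t,\zeta_0R/2)$ these residuals are at most $\delta^{1-b}$. By hypothesis this disc is tame for the $H$ steps, and we can start again. After $p$ steps the radius is at least $R(\zeta_0/2)^{\lceil p/H\rceil}\ge R\delta^{C/H}$, and $H$ is arbitrary.
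\end{proof}

The next two lemmas concern only the logistic map.

\begin{lemma}\label{l2}
For $x\in[0,1]$ and $n\ge1$, we have $|Df^n(x)|\ge e^{\kappa n}d/C$, where
\[
d=\max\Big\{\min_{0\le j<n}|f^j(x)-c|^2,\ \min_{1\le j\le n}|f^n(x)-c_j|\Big\}.
\]
\end{lemma}

\begin{proof}
Assume $d>0$, and let $z$ be an endpoint of the maximal interval of monotonicity of $f^n$ containing $x$. If $z\in\{0,1\}$, then $|Df^n(z)|=\mu^n$. Otherwise $f^j(z)=c$ for some $j<n$. Then $f^n[x,z]$ has the endpoint $c_{n-j}$, and by (F1) its length is at least $|f^j(x)-c|^2/C$. So its length is at least $d/C$. In both cases, using (F2), $[x,z]$ contains a point where $|Df^n|\ge e^{\kappa n}d/C$. Such points exist on both sides of $x$. The minimum principle for maps with negative Schwarzian derivative \cite{dMvS} gives the bound at $x$.
\end{proof}

\begin{lemma}\label{l3}
For each $x\in[0,1]$ there are an integer $1\le p\le C\ell$ and a function $h\le C$ on $[b-\gamma,b+\gamma]$, of one of two types:
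\begin{itemize}
\item shallow: $h(s)-s$ is constant and at least $\beta/2$;
\item deep: $h(s)\ge(s+k)/2$, and $h$ has slope at least $1/2$.
\end{itemize}
For every connected set $E\subset\mathbb C$ containing $x$ with $\sup_E|z-x|=\delta^{h(s)}$, the following hold.

(i) $\sup_E|f^p-f^p(x)|=\delta^{s+o(1)}$, and $\sup_E|f^j-f^j(x)|\le\delta^{b/2}$ for $j\le p$.

(ii) A pseudo-orbit starting at $z\in E$ stays within $\delta^{2b}$ of $f^j(z)$ for $j\le p$.

(iii) $c\notin f^j(E)$ for $L_0<j<p$, and for all $j<p$ in the shallow case.

If $|f^j(x)-c|\ge\delta^{6b}$ for all $j\le L_0$, the type is shallow and $p\le L$.
\end{lemma}

\begin{proof}
We use the identity $f(z)-f(\tilde z)=-\mu(z+\tilde z-2c)(z-\tilde z)$. For either type $h\ge b$, so the first $L_0+1$ images of $E$ have radius at most $\delta^{0.9b}$. As long as the earlier iterates of $x$ are farther than $\delta^\beta$ from $c$, the identity gives
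\[
f^j(z)-f^j(x)=Df^j(x)(z-x)(1+o(1)).
\]
Pseudo-orbit errors up to time $L_0+1$ are at most $\delta^{1-1.1b}$.

If $|f^j(x)-c|>\delta^\beta$ for all $j\le L_0$, take $p=L_0$ and $h(s)=s+\ell^{-1}\ln|Df^p(x)|$. Lemma~\ref{l2} gives $h(s)\ge s+\beta$, and all claims follow.

Otherwise let $j\le L_0$ be the first time with $|f^j(x)-c|=\delta^a$, $a\in[\beta,\infty]$. By Eq.~\eqref{adm}, $|c_l-c|\ge\delta^{o(1)}$ for $1\le l\le C\ell$. So Lemma~\ref{l2} gives $|Df^j(x)|=\delta^{-g_0+o(1)}$ for some $0\le g_0\le b$. Put
\[
k'=\min\{k,2a-\beta/2\},\qquad h(s)=g_0+\max\{(s+k')/2,\ s+k'-a\}.
\]
If $k'=k$, this is deep. Otherwise $h(s)=s+g_0+a-\beta/2$, which is shallow.

The set $f^j(E)$ has radius $\varrho=\delta^{h(s)-g_0+o(1)}$ about $f^j(x)$. In the shallow case $\varrho\ll\delta^a$, so it misses $c$. Being connected, it contains points at every distance below $\varrho$ from $f^j(x)$. By the identity, its image has radius comparable to
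\[
\varrho(\varrho+\delta^a)=\delta^{s+k'+o(1)} .
\]
Since $2a\ge k'+\beta/2$, this image lies within $\delta^{k'+\beta/3}$ of $c_1$.

Let $D_l=|Df^l(c_1)|$, let $i$ be the first index with $D_i\ge\delta^{-k'}$, and put $p=j+1+i$. Then $i\le k'\ell/\kappa+C$, and $1/C\le D_l\le4\delta^{-k'}$ for $l\le i$. By induction on $l\le i$, the orbits and pseudo-orbits considered remain within $\delta^{\beta/4}$ of $c_{1+l}$. Indeed, while this holds, $f$ multiplies differences by $f'(c_{1+l})(1+O(\delta^{\beta/5}))$. Differences of true orbits are thus multiplied in total by $D_l(1+o(1))$, and pseudo-orbit errors sum to at most $C\ell\delta^{1-1.1b-k}\le\delta^{2b}$. This closes the induction and proves (i)--(iii). Finally, $a\le6b$ gives $k'\le12b<k$ and $p\le L$.
\end{proof}

Call the time $n$ \emph{standard} for $t$ if there is a disc $D(t,R)$, tame at time $n$, with
\[
R\,|x_n'(t)|=\delta^{b+2\gamma},\qquad |x_n'(z)/x_n'(t)-1|\le\tfrac12\quad\text{on }D(t,R).
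\]
We call its diameter a standard interval. When covering a set by intervals, we pass to a finite subfamily in which no point lies in more than two intervals. This loses an arbitrarily small measure.

\begin{lemma}\label{l4}
There is a constant $C_1$ with the following property for each $n\le2T$. The set of $t$ for which $n$ is standard, but none of the next $L$ times is, has measure $O(\ell\delta^b)$. With $C_1\ell$ in place of $L$, the measure is at most $\delta^{1-3\eta}$.
\end{lemma}

\begin{proof}
\emph{Step 1: stages.} Let $n$ be standard for $t$, with radius $R_0$. Put $n_0=n$ and $n_{i+1}=n_i+p_i$, where $p_i$ and $h_i$ come from Lemma~\ref{l3} at the point $x_{n_i}(t)$. Define $U_i$ by
\[
\osc\big(x_{n_i},\delta^{U_i(s)}\big)=\delta^s .
\]
By Hadamard's three-circles theorem and the Schwarz lemma, $U_i$ is convex, increasing and 1-Lipschitz where it is defined. We construct radii $R_i$, tame at time $n_i$, and numbers $u_i,\sigma_i$ such that for $s'\ge s\ge b+3\gamma$,
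\begin{equation}\label{line}
U_i(s)\ge u_i+\sigma_i(s-b)-o(1),\qquad U_i(s')-U_i(s)\ge\sigma_i(s'-s)-o(1).
\end{equation}
For $i=0$ this holds with $\sigma_0=1$ and $\delta^{u_0}=R_0\delta^{-2\gamma}$.

Suppose $\sigma_i\ge\eta$, and put $\Phi=f^{p_i}\circ x_{n_i}$. Since $h_i\ge b+4\gamma$, the disc of radius $\delta^{U_i(h_i(b-\gamma))}$ lies in $D(t,R_i)$. By Lemma~\ref{l3}(i),(ii), it satisfies the hypothesis of Lemma~\ref{l1}. After shrinking by $\delta^{o(1)}$, it is therefore tame at time $n_{i+1}$, and on it
\begin{equation}\label{Phi}
|x_{n_{i+1}}-\Phi|\le\delta^{2b}.
\end{equation}
By Eq.~\eqref{line}, the shrunken disc still has radius at least $\delta^{U_i(h_i(b-\gamma/2))}$. For $b-\gamma/2\le s\le b+\gamma$, Lemma~\ref{l3}(i) now gives $\osc(x_{n_{i+1}},\delta^{U_i(h_i(s))})=\delta^{s+o(1)}$. Since $U_{i+1}$ is 1-Lipschitz,
\[
U_{i+1}(s)=U_i(h_i(s))+o(1),\qquad b\le s\le b+\gamma .
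\]
Put $u_{i+1}=U_{i+1}(b)$ and $R_{i+1}=\delta^{u_{i+1}}$. Let $\sigma_{i+1}$ be the slope of the chord of $U_{i+1}$ over $[b,b+\gamma]$. Convexity gives Eq.~\eqref{line} for $i+1$.

\emph{Step 2: the discs keep shrinking.} By Eq.~\eqref{line}, up to errors $o(1)$,
\begin{align*}
\text{shallow stage:}&\quad \sigma_{i+1}\ge\sigma_i, & u_{i+1}&\ge u_i+\sigma_i\beta/2,\\
\text{deep stage:}&\quad \sigma_{i+1}\ge\sigma_i/2, & u_{i+1}&\ge u_i+\sigma_i(k-b)/2 .
\end{align*}
In both cases the quantity $u_i+\sigma_i(k-b)$ decreases by at most $o(1)$. Over a bounded number of stages this gives
\[
\sigma_i(k-b)\ge k-b-(u_i-u_0)-o(1).
\]
So $\sigma_i\ge\eta$ as long as $u_i-u_0\le k-b-\eta$, and each such stage raises $u_i$ by at least $\eta\beta/3$. The construction thus continues to a first index $i_*\le1+3/(\eta\beta)$ with $u_{i_*}-u_0>k-b-\eta$. We obtain
\begin{equation}\label{small}
n_{i_*}-n\le C_1\ell,\qquad R_{i_*}\le\delta^{1-2\eta-2b}R_0,\qquad \delta^C\le R_{i+1}/R_i=o(1).
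\end{equation}

\emph{Step 3: if $\Phi'$ has no zero in $D(t,R_{i+1})$, then $n_{i+1}$ is standard.} Write $R=R_{i+1}$. By Eq.~\eqref{Phi} and Cauchy's estimate, $|\Phi'|\le4\delta^b/R$ on $D(t,R/2)$. So $\phi=\ln[5\delta^b/(R|\Phi'|)]$ is positive and harmonic there. On the disc of radius $R\delta^{\gamma\sigma_{i+1}}=o(R)$, the oscillation of $\Phi$ is at least $\delta^{b+\gamma}/2$. Hence $\phi\le\gamma\ell+C$ at some point of that disc.

Harnack's inequality gives $\phi(t)\le(\gamma+o(1))\ell$, and $|\Phi''/\Phi'|=|\nabla\phi|\le C\ell/R$ on $D(t,R/8)$. Thus $|\Phi'(t)|\ge\delta^{b+\gamma+o(1)}/R$, and $\Phi'=\Phi'(t)(1+o(1))$ on $D(t,R/\ell^2)$. By Eq.~\eqref{Phi}, $x'_{n_{i+1}}$ differs from $\Phi'$ there by at most $2\delta^{2b}/R$. The radius $\delta^{b+2\gamma}/|x'_{n_{i+1}}(t)|$ is less than $R/\ell^2$, which proves the claim.

If the first stage is shallow, $\Phi'$ has no zero by Lemma~\ref{l3}(iii). So a standard time occurs within $L$ steps, unless the $f$-orbit of $x_n(t)$ comes within $\delta^{6b}$ of $c$ by time $L_0$. By (F1), such values of $x_n$ form a set of measure $O(\ell\delta^{3b})$. Its preimage occupies a fraction $O(\ell\delta^b)$ of any standard interval. Covering by standard intervals proves the first assertion.

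\emph{Step 4: counting folds.} Let $\Gamma=(f^{\min(p_i,L_0+1)}\circ x_{n_i})'$. If $n_{i+1}$ is not standard, Step~3 and Lemma~\ref{l3}(iii) show that $\Gamma$ has a zero in $D(t,R_{i+1})$.

Since $\osc(x_{n_i},R_i)\le\delta^b$, Cauchy's estimate gives $|\Gamma|\le4/R_i$ on $D(t,3R_i/4)$. On $D(t,R_{i+1})$ we have $|\Phi'|\le5^{p_i}|\Gamma|$, and $\Phi$ oscillates by at least $\delta^b/2$. Hence $|\Gamma|\ge\delta^C/R_i$ at a point within $o(R_i)$ of $t$. By Jensen's formula, $\Gamma$ has $O(\ell)$ zeros in $D(t,R_i/2)$.

Fix a standard interval $I$ at time $n$, and consider the points $t\in I$ in the second exceptional set of the lemma. For these, $R_0(t)$ is comparable to $|I|$. Classify them by $i_*$, the integers $p_i$, and the integers $\lfloor\log_2R_i\rfloor$. By Eq.~\eqref{small} there are at most $\ell^C$ classes. Within a class, put $\varrho_i=2^{\lfloor\log_2R_i\rfloor}$.

Members of a class in one interval of length $\varrho_i/4$ share the function $\Gamma$, and each lies within $2\varrho_{i+1}$ of one of its $O(\ell)$ zeros. They are therefore covered by $O(\ell)$ intervals of length $\varrho_{i+1}/4$. By induction, the class has measure at most $\ell^C\varrho_{i_*}$. Summing over classes gives $\ell^C\delta^{1-2\eta-2b}|I|$, and covering by standard intervals proves the second assertion.
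\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
\emph{Standard times are frequent.} Time $0$ is standard for all $t$ farther than $\delta^b$ from $\partial J$. By Lemma~\ref{l4}, outside a further set of measure $O(T\delta^{1-3\eta})=O(\delta^\eta)$, every gap that begins at a standard time $\le2T$ has length at most $C_1\ell$. The expected number of gaps longer than $L$ is $O(T\ell\delta^b)$. Hence a standard time $\tau$ lies in $[n-3L,n-2L]$, except with probability
\[
O(\delta^\eta+\ell^2\delta^b+\ell/T).
\]
Group the values of $n$ into blocks of $Q$ consecutive integers, and use the window of the first member for the whole block. This changes the bound by a constant factor.

\emph{The coupling.} For each block, cover the labels $t$ that have such a $\tau$ by the middle halves $I$ of their standard intervals. Trim these to disjoint intervals, each keeping its own $\tau$. On $I$, Cauchy's estimate gives $|x_\tau''/x_\tau'|\le C/|I|$. So $x_\tau$ transports Lebesgue measure on the trimmed interval to a density of $BV$ norm at most $\delta^{-2b}|I|$.

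Apply Eq.~\eqref{mix} and sum over the intervals. Apart from the probability already discarded, the law of $f^{n-L-\tau}(x_\tau(t))$ is within $C\delta^{-2b}e^{-\kappa L}$ of $\nu$ in total variation. This is a positive power of $\delta$. We can therefore couple so that, with the probability required,
\[
y_j=f^{n+j-\tau}(x_\tau(t))\qquad\text{for all }j\ge-L .
\]
By (F1) and the density bound, at a further cost $O(\ell\delta^b)$ we may assume that $|f^j(x_\tau)-c|\ge\delta^{6b}$ for $j\le5L$. By Lemma~\ref{l2}, the derivative along every segment of this orbit is then at least $\delta^{12b}/C$ in modulus.

\emph{The readout exponent.} The disc about $t$ of radius $\delta^{1/4}/|x_\tau'(t)|$ is tame at time $\tau$, by the Schwarz lemma. We have $5^{5L}\le\delta^{-0.081}$. So for $5L$ steps, true orbits from its image stay within $\delta^{0.16}$ of each other, and pseudo-orbits stay within $\delta^{0.9}$ of true orbits. Lemma~\ref{l1} applies, and gives $|x_{\tau+j}-f^j\circ x_\tau|\le\delta^{0.9}$ on a disc smaller by a factor $\delta^{o(1)}$. Cauchy's estimate yields, for $j\le5L$,
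\begin{equation}\label{der}
\frac{x'_{\tau+j}}{x'_\tau}=Df^j(x_\tau)+O(\delta^{0.6})=Df^j(x_\tau)\,\big(1+O(\delta^{1/2})\big).
\end{equation}
Dividing two instances of this proves Eq.~\eqref{out}.

\emph{The reservoir exponent.} Differentiate Eq.~\eqref{rc} in $t$ and iterate back to time $\tau$. For $0\le j\le L$, this expresses $r'_{n+j}/x'_{n+j}$ as a finite version of the series \eqref{V}, evaluated along the run, plus a term containing $r_\tau'/x_\tau'$. Cauchy's estimate gives $\|r'_\tau/x_\tau'\|\le\delta^{-2b}$. By Eq.~\eqref{der}, all ratios $|x'_i/x'_{i'}|$ with $\tau\le i\le i'\le n+L$ are at most $\delta^{-13b}$.

For the stationary orbit, (F1) gives $|y_i-c|\ge\delta^{6b}\min(1,e^{\kappa i/2})$ for all $i\le L$, except with probability $O(\ell\delta^{3b})$. Then, by Lemma~\ref{l2}, all denominators in $V_0,\dots,V_L$ are at least $\delta^{13b}$ in modulus. Since $\|\partial_rG\|\le q$, the terms beyond the first $L/2$ contribute $O(Mq^{L/2}\delta^{-15b})$ to either expression.

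The states $r_{n+i}$ and $\bar r_i$ have norm at most $CM$, and their inputs differ by at most $\delta^{0.9}$ for $|i|\le L$. Contraction gives $\|r_{n+i}-\bar r_i\|\le CM(q^{L/2}+\delta^{0.9})$ for $-L/2\le i\le L$. The derivatives of $G$ are $CM^2$-Lipschitz. Comparing the first $L/2$ terms with the help of Eq.~\eqref{der}, we find
\[
\|r'_{n+j}/x'_{n+j}-V_j\|\le\delta^{-16b}\big(q^{L/2}+\delta^{1/2}\big).
\]
By the choice of $b$, this is at most a positive power of $\delta$. Also $\|r'_{n+j}/x'_{n+j}\|\ge1/M$, because $x'_{n+j}=W_{out}r'_{n+j}$. We may therefore take logarithms, and Eq.~\eqref{res} follows from Eq.~\eqref{out}.

\emph{A single run.} Fix $N$ and $\lambda$. Let $\chi_n$ be the indicator of $\lambda^{\rm out}_N(n)\le\lambda$, and let $\Pi$ be the mass that $P(\cdot,N)$ gives to $(-\infty,\lambda]$. By Eq.~\eqref{out}, with probability tending to one, $\lambda_N^{\rm out}(n+j)$ is within $O(\delta^{1/2})$ of $N^{-1}\ln|Df^N(y_j)|$ for all $0\le j\le L-N$. By the ergodic theorem and the absence of atoms, the average of $\chi_{n+j}$ over these $j$ tends to $\Pi$ in mean. Averaging over $n$ and using $L/T\to0$ gives $\mathbb E|T^{-1}\sum_n\chi_n-\Pi|\to0$. The convergence is uniform in $\lambda$, because the limiting distribution function is continuous.
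\end{proof}

\paragraph{\textbf{FTLE distributions at the Ulam point:}}
By Theorem~\ref{t1}, the readout histogram converges at any fixed binning, including for $N=2$ and $3$. The histogram in the reservoir space carries the additional term $(\psi_N-\psi_0)/N$. That a change of norm alters an FTLE by a boundary term is classical. Equation~\eqref{res} identifies this term for the closed loop and shows that it is fixed before training.

For a given reservoir the term is of order $1/N$, which is small against a Gaussian width $N^{-1/2}$. At $\mu=4$, however, the known identity \cite{PR,An}
\[
\ln|Df^N(y_0)|=N\ln2+\frac12\ln\frac{y_N(1-y_N)}{y_0(1-y_0)}
\]
shows that the true width is itself of order $1/N$. The boundary term then competes with the spikes.

An explicit family shows that the distortion does occur. Take $\alpha=1$, $A=0$, and the neurons $\tanh(1+j\vartheta(x-c))$ with $|j|\le H$. Solving a Vandermonde system, choose $a_j=a_{-j}$ such that $\sum_ja_jj^{2i}$ equals $1$ for $i=1$ and $0$ for the other $i\in\{0,\dots,H\}$. By Taylor's theorem,
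\[
\Theta(x)=\frac{2\sum_ja_j\tanh(1+j\vartheta(x-c))}{\vartheta^2\tanh''(1)}=(x-c)^2+O_H(\vartheta^{2H})\quad\text{in }C^3[0,1],
\]
and $\Theta$ is symmetric about $c$. The function $\varphi=\Theta(0)-\Theta$ is a linear readout, since the neuron $j=0$ is constant. It vanishes at $0$ and $1$.

Take $\vartheta=\delta^{1/H}$, and let $H\to\infty$ slowly. Then $\varphi$ is within $\delta^{3/2}$ of $x(1-x)$ in $C^3$, and $M=O_H(\delta^{-2/H})=\delta^{-o(1)}$. The output map $\mu'\varphi$ with $\delta/C\le\mu-\mu'\le\delta$ satisfies (H1) for all $n$.

Now append one neuron $\tanh(Wx)$, with $W>0$ fixed and readout weight zero. The output is unchanged. The new neuron dominates the norm of the tangent vector, so
\[
N\lambda_N^{\rm res}(n+1)=N\lambda_N^{\rm out}(n)+2\ln\frac{\cosh(Wx_n)}{\cosh(Wx_{n+N})}+o(1).
\]
For large $W$, the limiting histogram of $\lambda_N^{\rm res}$ is arbitrarily wide. A mismatch of the kind reported in Ref.~\onlinecite{SJ} therefore need not indicate any defect of learning.

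The same networks show that the run length in Theorem~\ref{t1} is optimal. The obstruction is the familiar one-dimensional one, a nearby superstable cycle (compare Ref.~\onlinecite{DK}).

\begin{theorem}\label{t3}
For $\mu=4$ and $J=[0,1]$, there is a sequence of reservoirs satisfying (H2), and (H1) for all $n$, with the following property. For every $N$ and $0<\eta<1$, the empirical distribution of $\lambda_N^{\rm out}$ over $T=\lceil\delta^{-1-\eta}\rceil$ steps converges in probability to the point mass at $\ln4$.
\end{theorem}

\begin{proof}
Take $n_w=0$, $\delta=C_24^{-p}$ with $p\to\infty$, and $g=\mu'\varphi$. This map is unimodal. It has negative Schwarzian derivative, because the inequality $2g'g'''<3(g'')^2$ is stable in $C^3$.

The point $g^2(c)$ is comparable to $4-\mu'$. The $(p-2)$th preimage of $c$ under the left branch is comparable to $4^{-p}$. For large $C_2$, the intermediate value theorem gives $\mu'$ with $4^{-p}/C_2\le4-\mu'\le\delta$ at which these points coincide. Then $c$ lies on a cycle $\mathcal P$ of period $p$. For each $\zeta>0$, all but a bounded number of its points lie in $[0,\zeta]$. Since $|g^j(x)-g^j(c)|\le4^j(x-c)^2$ for $j\ge1$, an orbit that enters $B=\{|x-c|<4^{-p}/2\}$ stays within $4^{-p}$ of $\mathcal P$ forever.

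Let $\epsilon=\eta/4$. Let $E_n$ be the set of $t$ for which $x_n$ is at distance at least $\delta^\epsilon$ from $\mathcal P\cup\{0,1\}$. The images of the monotone branches of $g^n$ have endpoints in $\mathcal P\cup\{0\}$. By the Koebe principle \cite{dMvS}, each $t\in E_n$ therefore lies in an interval $I$ that $g^n$ maps with bounded distortion onto the interval of length $\delta^\epsilon$ centered at $x_n(t)$. No point of $I$ has entered $B$ by time $n$.

Put $j=\lceil2\epsilon\ell\rceil$. By the conjugacy with the tent map, $f^j$ maps $g^n(I)$ onto $[0,1]$. Since $|g^j-f^j|\le4^j\delta=o(1)$, we get $g^{n+j}(I)\supset B$. Hence a fraction at least $4^{-j}|B|/C\ge\delta^{1+3\epsilon}$ of $I$ first enters $B$ during $(n,n+j]$. Each orbit has at most one first entry. Covering $E_n$ by such intervals and summing over $n$ gives
\[
\sum_n|E_n|\le C\ell\,\delta^{-1-3\epsilon}=o(T).
\]
For $t\notin E_n$, the run follows an orbit in $\mathcal P\cup\{0,1\}$ within $o(1)$ for the next $\lfloor\epsilon\ell/2\rfloor$ steps. The empirical distribution of $x_n$ thus tends in probability to the point mass at $0$, where $g'\to4$.
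\end{proof}

\paragraph{\textbf{Conclusion:}}
We have shown that a contracting tanh reservoir with moderate weights, whose output follows the logistic recursion to accuracy $\delta$, must also reproduce the logistic FTLE distributions. This holds in every dimension and at admissible parameters in all four regimes examined in Ref.~\onlinecite{SJ}. It lasts for almost $1/\delta$ steps, and can fail completely just beyond that scale. The interior crisis occurs where the logistic gap $\Delta$ is $O(\delta)$. Under the hyperbolicity condition of Theorem~\ref{t2}, it involves a collision with a true unstable period-3 orbit of the reservoir. In practice, the results favor measuring perturbations through $W_{out}$, which removes the term due to the untrained weights.

These results have limits. Closed-loop accuracy is a hypothesis on the trained machine, and we do not prove that ridge regression attains it. The statements are asymptotic in $\delta$, so they do not certify a particular simulation or a particular value such as $\mu=3.7$. Windows longer than a multiple of $\ln(1/\delta)$ are not covered. Extending the comparison to such windows, and to target systems of higher dimension, remains open.

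\end{document}
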